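\documentclass{article}

\usepackage{a4}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\newenvironment{proof}{{\flushleft \em Proof : }}{\hfill $\square$ \vspace{5mm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Adiabatic accessibility for invariant states of quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We let the time evolutions of finite range, translation invariant interactions act on the invariant states of a quantum spin system on $\Z^d$, and we compute the closure of every orbit. It is determined by the distribution of the mean entropy among the ergodic components, through the increasing convex order. As a consequence, unique gapped ground states are dense among invariant states in every dimension. For spin chains, this is a theorem of Fannes, Nachtergaele and Werner.
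\end{abstract}

\section{Introduction}

In thermodynamics, a state is adiabatically accessible from another one if it can be reached by mechanical work alone. The second law asserts that entropy decides when this happens \cite{ly}. For an infinite quantum spin system, doing work can be modelled by switching translation invariant interactions on and off, and one half of the law is then a theorem. O.~Lanford and D.~Robinson \cite{lr} showed that such evolutions conserve the mean entropy. Being upper semicontinuous, it can only increase in a limit. See \cite{cyhs} for a recent form of this statement.

\medskip

This paper deals with the other half: which states can actually be reached? We allow no bath and no ancilla, and we never break the translation invariance.

\medskip

Fix $d\ge1$ and $D\ge2$. Let $\A_F=\bigotimes_{x\in F}M_D(\mathbb C)$ for finite $F\subset\Z^d$, let $\A$ be the norm closure of the union of these local algebras, and let $\tau_x$ be the translations. The invariant states of $\A$ form a compact set $\St$ for the weak* topology. Each $\omega\in\St$ has a mean entropy $s(\omega)\in[0,\log D]$, and is the barycenter of a unique probability measure $m_\omega$ on the ergodic states. We set
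$$\Phi_t(\omega)=\int \big(s(\varphi)-t\big)_+\,dm_\omega(\varphi).$$
A local self-adjoint element $h$ defines a Hamiltonian $\sum_x\tau_x(h)$, and so a group $(\alpha^h_t)_{t\in\R}$ of automorphisms of $\A$. Let $\G$ be the group generated by all the $\alpha^h_t$. We say that $\omega'$ is \emph{accessible} from $\omega$ if it lies in the closure of the orbit $\{\omega\circ\alpha\ |\ \alpha\in\G\}$.

\begin{theo}\label{main}
Let $\omega$ and $\omega'$ be invariant states. Then $\omega'$ is accessible from $\omega$ if and only if
$$\Phi_t(\omega')\ge\Phi_t(\omega)\qquad\mbox{for all } t\in[0,\log D].$$
If $\omega$ is ergodic, this condition reduces to $s(\omega')\ge s(\omega)$.
\end{theo}

The closest earlier result that we know is due to Faist, Sagawa, Kato, Nagaoka and Brand\~ao \cite{fsknb}. They proved that free energy governs the conversions between ergodic states by thermal operations. These operations use a bath and are not required to be local or translation invariant. They also treat finite mixtures of ergodic states, and point out that a characterization of continuous mixtures is missing in their setting. For the operations considered here, Theorem \ref{main} covers all mixtures.

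\medskip

M.~Fannes, B.~Nachtergaele and R.~Werner \cite{fnw} proved in 1992 that unique gapped ground states are dense among the invariant states of a spin chain. Their states are finitely correlated, a one dimensional notion, and to our knowledge the case $d\ge2$ had remained open. We settle it by starting from a product state.

\begin{theo}\label{gapped}
In every dimension, $\St$ has a dense subset of pure states with no correlations beyond a finite distance. Each of them is the unique ground state of a translation invariant, finite range Hamiltonian made of commuting projections, with spectral gap $1$.
\end{theo}

In both theorems the range of the interactions depends on the required accuracy. We do not know whether a fixed range is enough in Theorem \ref{main}.

\medskip

It is easy to act on a state by cutting the lattice into boxes and applying a unitary in each box, but this destroys the invariance. So we let the state choose the boxes: they are placed relative to the occurrences of a rare pattern, which the unitaries are not allowed to create or erase. Markers of this kind come from the theory of shift automorphisms \cite{he,blr}, and Proposition \ref{rokhlin} below is modelled on the strong Rokhlin lemma \cite{sh}. The new points are to produce markers in an arbitrary state, and to protect them while the content of the boxes is left unrestricted.

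\medskip

The necessity of the condition is proved in section 2. Markers are produced in section 3, and used in section 4 to imitate any unitary of a box. Section 5 chooses that unitary and ends the proof of Theorem \ref{main}. Section 6 contains Theorem \ref{gapped} and other consequences. An appendix extends the quantum Shannon--McMillan theorem to non ergodic states, in the form that we need.

\section{Mean entropy and ergodic components}

Let $\Lambda_\ell=\{0,\dots,\ell-1\}^d$. The restriction of a state $\omega$ to $\A_F$, and its density matrix, are both written $\omega_F$. Such restrictions are compared in the trace norm, and $S$ is the von Neumann entropy. We use the following standard facts \cite[sections 4.3 and 6.2]{br}. The mean entropy
$$s(\omega)=\lim_\ell \ell^{-d}S(\omega_{\Lambda_\ell})=\inf_\ell \ell^{-d}S(\omega_{\Lambda_\ell})$$
is affine and upper semicontinuous on $\St$, and $s(\omega)=\int s\,dm_\omega$. The element $\alpha^h_t(a)$ is the norm limit of $e^{itH_F}ae^{-itH_F}$ as $F$ exhausts $\Z^d$, where $H_F$ is the sum of the translates of $h$ that lie in $\A_F$. Every $\alpha\in\G$ commutes with the translations, so $m_{\omega\circ\alpha}$ is the image of $m_\omega$ under $\varphi\mapsto\varphi\circ\alpha$.

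\begin{defin}
Let $\rho$ be a state on $\A_{\Lambda_\ell}$ and $k\le\ell$. Its \emph{$k$-average} $\rho^{(k)}$ is the state on $\A_{\Lambda_k}$ obtained by averaging $\rho\circ\tau_x$ over all $x$ such that $\Lambda_k+x\subset\Lambda_\ell$.
\end{defin}

\begin{lem}\label{sub}
We have $\ \ell^{-d}S(\rho)\le k^{-d}S(\rho^{(k)})+2dk\,\ell^{-1}\log D$.
\end{lem}

\begin{proof}
For $z\in\Lambda_k$, the cubes $\Lambda_k+x\subset\Lambda_\ell$ with $x\in z+k\Z^d$ are disjoint and miss at most $2dk\ell^{d-1}$ sites. Apply subadditivity, average over $z$, and use the concavity of $S$.
\end{proof}

This gives back the conservation of entropy. Indeed, put $U=e^{itH_{\Lambda_\ell}}$. The $k$-average of $U^*\omega_{\Lambda_\ell}U$ tends to $(\omega\circ\alpha^h_t)_{\Lambda_k}$ as $\ell\to\infty$, so $s(\omega\circ\alpha^h_t)\ge s(\omega)$. Reversing time gives equality.

\begin{prop}\label{necessary}
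If $\omega'$ is accessible from $\omega$, then $\Phi_t(\omega')\ge\Phi_t(\omega)$ for all $t$.
\end{prop}

\begin{proof}
The function $\Phi_t$ is constant on orbits, so it is enough to show that it is upper semicontinuous. We have
$$\Phi_t(\omega)=\max\{\lambda\,(s(\psi)-t)\ |\ \lambda\in[0,1],\ \psi\in\St,\ \lambda\psi\le\omega\}.$$
Indeed, $\lambda\psi\le\omega$ implies $\lambda m_\psi\le m_\omega$ by uniqueness of the ergodic decomposition, and the maximum is reached when $\lambda m_\psi$ is the restriction of $m_\omega$ to $\{s>t\}$. The constraint is closed in $(\lambda,\psi,\omega)$, and the function to be maximized is upper semicontinuous. We conclude by compactness.
\end{proof}

\section{Perturbations and rare patterns}

Our next step is to make a prescribed pattern appear in almost all ergodic components. Put $A=\{1,\dots,D\}$ and $X=A^{\Z^d}$. The diagonal subalgebra of $\A$ is $C(X)$, so local diagonal projections are indicators of clopen subsets of $X$. If $P$ is the indicator of $E$, then $\tau_x(P)$ is the indicator of $\{\xi\ |\ \xi(\cdot+x)\in E\}$. A pattern $w\in A^F$ defines a cylinder $[w]$, with indicator $P_w$.

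An invariant state $\varphi$ induces an invariant probability measure $\mu_\varphi$ on $X$. This measure is ergodic when $\varphi$ is, since the variance of spatial averages then tends to zero. We say that $\varphi$ \emph{charges} $w$ if $\varphi(P_w)>0$. Finally, for local $b$ we write $\delta_h(b)=i\sum_x[\tau_x(h),b]$.

\begin{lem}\label{second}
Let $\varphi\in\St$, and let $w,w'\in A^F$ differ at exactly one site. Suppose that $\varphi$ charges $w'$ but not $w$. Then the quadratic form $h\mapsto\varphi(\delta_h(P_w)^2)$ is not identically zero on local self-adjoint elements, and
$$\varphi(\alpha^h_t(P_w))=t^2\,\varphi(\delta_h(P_w)^2)+O(t^3).$$
\end{lem}

\begin{proof}
Write $P=P_w$, and let $\Omega$ be the cyclic vector of $\varphi$, so that $P\Omega=0$. Applying $\delta_h$ once and twice to $P=P^2$ gives $\varphi(\delta_hP)=0$ and $\varphi(\delta_h^2P)=2\varphi(\delta_h(P)^2)$. The expansion follows.

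Suppose that the quadratic form vanishes. Then $\delta_h(P)\Omega=0$, that is
\begin{equation}\label{null}
\sum_x P\,\tau_x(h)\,\Omega=0 .
\end{equation}
Translates of $h$ that commute with $P$ do not contribute to this sum. By linearity, (\ref{null}) holds for every local $h$, self-adjoint or not.

Let $x_0$ be the site where $w$ and $w'$ differ. For $\xi\in[w']$, let $\xi^*\in[w]$ be obtained by changing $\xi$ at $x_0$. Given $v\ne0$, consider the set of $\xi\in[w']$ such that $\xi^*$ is $v$-periodic. Two $v$-periodic configurations that agree outside a finite set are equal. So the translates of this set by the multiples of $v$ are pairwise disjoint, and it has measure zero.

Hence there is $\xi\in[w']$, in the support of $\mu_\varphi$, such that $\xi^*$ has no nonzero period in $F-F$. Let $c'$ and $c$ be the restrictions of $\xi$ and $\xi^*$ to a finite set containing $F$, so large that $P_c\,\tau_v(P_c)=0$ for all nonzero $v\in F-F$. Take $h=|c\rangle\langle c'|$. It is diagonal at every site except $x_0$, so only the terms $x\in F-x_0$ contribute to (\ref{null}). Multiply (\ref{null}) on the left by $P_c$. As $P_cP=P_c$ and $h=P_ch$, we are left with $h\Omega=0$. But $\|h\Omega\|^2=\varphi(P_{c'})>0$.
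\end{proof}

\begin{prop}\label{full}
Let $\omega\in\St$, $\varepsilon>0$ and let $F$ be finite. Every neighborhood of $\omega$ contains a state $\tilde\omega=\omega\circ\beta$, $\beta\in\G$, such that
$$m_{\tilde\omega}\{\varphi\ |\ \varphi\mbox{ charges every pattern of }A^F\}>1-\varepsilon .$$
\end{prop}

\begin{proof}
Let $B(\varphi)\subset A^F$ be the nonempty set of patterns charged by $\varphi$. Let $B^+(\varphi)$ be the set of patterns that differ from one of these at one site at most.

Choose $n$ so large that, outside a set of $\varphi$ of $m_\omega$-measure less than $\varepsilon/|F|$, the quadratic forms attached to all $w\in B^+(\varphi)\setminus B(\varphi)$ are nonzero on $\A_{[-n,n]^d}$. A nonzero quadratic form vanishes on a Lebesgue null set. By Fubini's theorem, there is a single $h$ at which all these forms are positive, for almost all such $\varphi$. For each of these $\varphi$, Lemma \ref{second} and continuity give
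$$B(\varphi\circ\alpha^h_t)\supset B^+(\varphi)\qquad\mbox{for all small } t\neq0 .$$
So for all small enough $t\ne0$, this inclusion holds outside a set of measure less than $\varepsilon/|F|$. Replace $\omega$ by $\omega\circ\alpha^h_t$, which is as close to $\omega$ as we wish. After $|F|$ such steps, all patterns are charged, outside a set of measure less than $\varepsilon$.
\end{proof}

\section{Markers and local unitaries}

We now look for a local event $p$ meaning ``a box is placed at the origin''. Property (a) below says that boxes are disjoint. Property (b) says that acting inside a box does not move any box. Property (c) says that boxes fill most of the lattice, and that the state seen in a box is the original one.

\begin{prop}\label{rokhlin}
Let $\omega\in\St$, $\Lambda=\Lambda_\ell$ and $\eta\in(0,1)$. There are $\beta\in\G$ and a local diagonal projection $p$ such that, with $\tilde\omega=\omega\circ\beta$:

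(a) $p\,\tau_x(p)=0$ whenever $x\ne0$ and $\Lambda+x$ meets $\Lambda$;

(b) $p\,\tau_x(p)$ commutes with $\A_\Lambda$ for every $x\in\Z^d$, including $x=0$;

(c) $|\ell^d\,\tilde\omega(pb)-\omega(b)|\le\eta\|b\|$ for all $b\in\A_\Lambda$.

\noindent If $\omega$ is ergodic and charges every pattern, we can take $\beta=\mathrm{id}$.
\end{prop}

\begin{proof}
Put $\varepsilon=\eta/9$, and choose a multiple $L$ of $\ell$ with $(1-\ell/L)^d>1-\varepsilon$.

\medskip
\emph{The pattern.} For an integer $n$, set $\theta=2L^dD^{-n^d}$ and $\kappa=Ln+\ell$. Fix $n$ so large that
\begin{equation}\label{theta}
\kappa^d\theta<\varepsilon\qquad\mbox{and}\qquad D^{2\ell^d}\ell^d\,(L^d\theta)^{1/2}<\varepsilon .
\end{equation}
The cube $Q=\Lambda_{Ln}$ splits into $L^d$ classes modulo $L\Z^d$, each with $n^d$ sites. For $w\in A^Q$, let $N_w$ be the set of configurations that agree with $w$ on at least one whole class. The average of $\mu_\omega(N_w)$ over $w$ is at most $\theta/2$. We fix $w$ with $\mu_\omega(N_w)<\theta$.

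\medskip
\emph{The markers.} Choose an integer $r>4\kappa\sqrt d$ such that $\lambda=1-4\kappa\sqrt d/r$ satisfies $\lambda^d>1-\varepsilon$. We say that $w$ \emph{occurs} at $x$ in $\xi$ if $\xi(\cdot+x)\in[w]$. We call $x$ a \emph{marker} if $w$ occurs at $x$, and at no other point within euclidean distance $r$ of $x$.

Take a letter $a$ such that $w$ is not identically $a$. In the configuration equal to $w$ on $Q$ and to $a$ elsewhere, $w$ occurs only at the origin, since a nonempty finite set contains no nontrivial translate of itself. So some finite pattern forces a marker. In an ergodic component that charges this pattern, markers exist almost surely. Proposition \ref{full} thus gives $\tilde\omega=\omega\circ\beta$ whose measure $\mu=\mu_{\tilde\omega}$ satisfies
$$\mu(N_w)<\theta,\qquad \|\tilde\omega_\Lambda-\omega_\Lambda\|<\varepsilon,\qquad \mu(\mbox{there is a marker})>1-\varepsilon .$$
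If $\omega$ is ergodic and charges every pattern, this already holds with $\beta=\mathrm{id}$.

Let $\Delta=\{-\kappa,\dots,\kappa\}^d$. Let $E$ be the event that one marker is strictly closer than all the others to every point of $\Delta$. We claim that
\begin{equation}\label{deep}
\mu(E)>(1-\varepsilon)^2 .
\end{equation}
The Voronoi cell $C(x)\subset\R^d$ of a marker $x$ is convex and contains the ball of radius $r/2$ around $x$. So each point of $C'(x)=x+\lambda(C(x)-x)$ is the center of a ball of radius $2\kappa\sqrt d$ contained in $C(x)$. In particular, $E$ holds as soon as some $C'(x)$ meets $[0,1)^d$. By invariance of $\mu$,
$$\mu(E)\ \ge\int_{[0,1)^d}\mu\Big(u\in\bigcup_x C'(x)\Big)\,du\ =\int_{\{0\mbox{\scriptsize\ is a marker}\}}\mathrm{vol}\,C'(0)\,d\mu .$$
Now $\mathrm{vol}\,C'(0)=\lambda^d\,\mathrm{vol}\,C(0)$, and the same identity with $C$ in place of $C'$ computes the probability that there is a marker. This proves (\ref{deep}).

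\medskip
\emph{Protected boxes.} Let $Y$ be the set of $y\in\Z^d$ whose coordinates lie in $\{1,\dots,L-\ell\}$ modulo $L$. For $y\in Y$, the box $\Lambda$ is disjoint from $-y+L\Z^d$. Let $E_y$ be the set of configurations $\xi$ such that:

\smallskip
(i) $-y$ is a marker, strictly closer than all the others to every point of $\Delta$;

(ii) whenever $x+Q$ meets $\Lambda$, there is $z\in(x+Q)\cap(-y+L\Z^d)$ with $\xi(z)\ne w(z-x)$.
\smallskip

\noindent These sets are clopen and pairwise disjoint, and $\mu(E_y)\le\mu([w])<\theta$. Note that $\Lambda$, and all the sites read in (ii), belong to $\Delta$.

Let us show that the $E_y$ cover most of $X$. If $\xi\in E$ has nearest marker $-y$ and if $c\in\Lambda_L$, then the marker of $\xi(\cdot+c)$ nearest to the origin is $-(y+c)$. A proportion $(1-\ell/L)^d$ of the points $y+c$ belong to $Y$. Averaging over $c$, we see that the origin has a unique nearest marker, lying in $-Y$, with probability greater than $(1-\varepsilon)^3$. Condition (i) discards the complement of $E$, whose measure is less than $2\varepsilon$. If (ii) fails, then $\xi(\cdot+x)\in N_w$ for one of at most $\kappa^d$ values of $x$, which has probability less than $\varepsilon$ by (\ref{theta}). Therefore there is a finite set $Y_0\subset Y$ with
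\begin{equation}\label{cover}
\sum_{y\in Y_0}\mu(E_y)>1-7\varepsilon .
\end{equation}

The main property of these sets is the following.

\smallskip
$(*)$ \emph{Let $y\in Y$ and $\xi\in E_y$, and let $\xi'$ agree with $\xi$ outside $\Lambda$. Then for all $x\in\Z^d$ and $y'\in Y$, we have $\xi(\cdot+x)\in E_{y'}$ if and only if $\xi'(\cdot+x)\in E_{y'}$.}
\smallskip

Indeed, the sites $z$ given by (ii) are outside $\Lambda$. So no occurrence of $w$ meets $\Lambda$, either in $\xi$ or in $\xi'$. The two configurations then have the same markers, and condition (i) for $E_{y'}$ is unaffected. Suppose that it holds. The sites read in condition (ii) for $E_{y'}$ lie in $(x+\Delta)\cap(x-y'+L\Z^d)$. So each of them is congruent modulo $L$ to its unique nearest marker $x-y'$. No site of $\Lambda$ has this property, since its nearest marker is $-y$. Thus (ii) is unaffected as well, and $(*)$ is proved.

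Let $q_y$ be the indicator of $E_y$. By $(*)$ with $x=0$, it commutes with $\A_\Lambda$.

\medskip
\emph{The choice of the boxes.} Take independent variables $z_k$, $k\in\Z^d$, uniformly distributed in $\{1,\dots,\ell\}^d$, and put
$$\Gamma=\big\{Lk+z_k+\ell j\ \big|\ k\in\Z^d,\ j\in\{0,\dots,L/\ell-2\}^d\big\},\qquad p=\sum_{y\in\Gamma\cap Y_0}q_y .$$
Then $\Gamma\subset Y$, each point of $Y$ belongs to $\Gamma$ with probability $\ell^{-d}$, and the cubes $y+\Lambda$, $y\in\Gamma$, are pairwise disjoint.

Property (b) follows from $(*)$. For (a), suppose that $\xi\in E_y$ and $\xi(\cdot+x)\in E_{y'}$ with $y,y'\in\Gamma$, and that $\Lambda+x$ meets $\Lambda$. A common site has a unique nearest marker, so $-y=x-y'$. Then $y+\Lambda$ meets $y'+\Lambda$, which forces $y=y'$ and $x=0$.

It remains to obtain (c) for some value of the $z_k$. The random functional $f(b)=\ell^d\tilde\omega(pb)$ on $\A_\Lambda$ has mean $\E f(b)=\tilde\omega(qb)$, where $q=\sum_{y\in Y_0}q_y$. Since $q$ commutes with $\A_\Lambda$, (\ref{cover}) gives $\|\E f-\tilde\omega_\Lambda\|\le7\varepsilon$.

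Let $M_k$ be the sum of the $\mu(E_y)$ over $y\in Y_0\cap(Lk+\Lambda_L)$. We have $M_k\le L^d\theta$ and $\sum M_k\le1$. For a matrix unit $e$ of $\A_\Lambda$, the number $f(e)$ is a sum of independent terms indexed by $k$, bounded by $\ell^dM_k$. Its variance is thus at most $\ell^{2d}L^d\theta$. There are $D^{2\ell^d}$ matrix units, so $\E\|f-\E f\|<\varepsilon$ by (\ref{theta}). For some value of the $z_k$ we get $\|f-\omega_\Lambda\|\le9\varepsilon=\eta$.
\end{proof}

Any unitary of the box can now be applied in a translation invariant way.

\begin{prop}\label{glue}
Let $\omega\in\St$, $\eta\in(0,1)$, and let $V$ be a unitary of $\A_\Lambda$, with $\Lambda=\Lambda_\ell$. There are $\beta\in\G$ and a local self-adjoint $h$, whose translates commute with each other, such that for all $k\le\ell$,
$$\big\|(\omega\circ\beta\circ\alpha^h_1)_{\Lambda_k}-(V\omega_\Lambda V^*)^{(k)}\big\|\le2\eta+2dk/\ell .$$
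If $\omega$ is ergodic and charges every pattern, we can take $\beta=\mathrm{id}$.
\end{prop}

\begin{proof}
Take $\beta$, $\tilde\omega$ and $p$ from Proposition \ref{rokhlin}. Write $V^*=e^{ig}$ with $g\in\A_\Lambda$ self-adjoint, and set $h=pg$ and $\alpha=\alpha^h_1$.

Let $x\ne0$ and $b\in\A_\Lambda$. By (b), the projection $p\,\tau_x(p)$ commutes with $\A_\Lambda$ and with $\A_{\Lambda+x}$. By (a), it vanishes unless these two algebras commute. So $pb$ commutes with $\tau_x(h)$. It follows that the translates of $h$ commute, and that
$$\alpha(pb)=e^{ih}\,pb\,e^{-ih}=p\,V^*bV .$$

Let $I=\{x\ |\ \Lambda_k+x\subset\Lambda\}$, so that $1-dk/\ell\le|I|\,\ell^{-d}\le1$. The boxes $\Lambda-x$, $x\in I$, all contain $\Lambda_k$. So the projections $\tau_{-x}(p)$ are pairwise orthogonal and commute with $\A_{\Lambda_k}$. Their sum $e$ is fixed by $\alpha$. For $a\in\A_{\Lambda_k}$ with $\|a\|\le1$, invariance gives
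$$\tilde\omega(\alpha(ea))=\sum_{x\in I}\tilde\omega\big(p\,V^*\tau_x(a)V\big).$$
By (c), this is within $\eta$ of $|I|\,\ell^{-d}\,(V\omega_\Lambda V^*)^{(k)}(a)$. Finally, using (c) with $b=1$,
$$|\tilde\omega(\alpha((1-e)a))|\le1-\tilde\omega(e)\le\eta+dk/\ell .$$
Adding the errors gives the result.
\end{proof}

\section{States with prescribed averages}

We are left with a finite dimensional problem: to rotate $\omega_{\Lambda_\ell}$ so that its $k$-average is close to $\omega'_{\Lambda_k}$. Only the spectrum of $\omega_{\Lambda_\ell}$ matters here. Let $\nu_\omega$ be the law of $s$ under $m_\omega$. Let $\nu_{\omega,\ell}$ be the law of $-\ell^{-d}\log\lambda$, where $\lambda$ runs over the eigenvalues of $\omega_{\Lambda_\ell}$, with multiplicity, and has weight $\lambda$. The next lemma is proved in the appendix.

\begin{lem}\label{spectrum}
For every $\omega\in\St$, the measures $\nu_{\omega,\ell}$ converge weakly to $\nu_\omega$.
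\end{lem}

On the side of the target, we need many vectors with the right averages. They are given by the usual typical sequences.

\begin{lem}\label{vectors}
Let $\psi_1,\dots,\psi_J\in\St$, $t_j<s(\psi_j)$, $k\ge1$ and $\varepsilon>0$. For all large $\ell$, there are mutually orthogonal orthonormal families $B_1,\dots,B_J$ in $(\mathbb C^D)^{\otimes\Lambda_\ell}$, such that $|B_j|\ge e^{t_j\ell^d}$ and every vector of $B_j$ has $k$-average within $\varepsilon$ of $(\psi_j)_{\Lambda_k}$.
\end{lem}

\begin{proof}
Choose $n$ with $2dk/n<\varepsilon/2$ and $D^{n^d}\ge J$. Place $N+1=\lfloor\ell/n\rfloor^d$ disjoint translates of $\Lambda_n$ in $\Lambda_\ell$, and put a fixed vector on the remaining sites. The last block carries one of $J$ orthonormal vectors, which records $j$.

On the other $N$ blocks, put eigenvectors of $(\psi_j)_{\Lambda_n}$, taken from a fixed orthonormal basis. We require their frequencies to be within $\delta$ of the eigenvalues in the $\ell^1$ norm. For $N$ large, the number of choices is at least $\exp N(S((\psi_j)_{\Lambda_n})-\delta)$. Since $S((\psi_j)_{\Lambda_n})\ge n^ds(\psi_j)$, this exceeds $e^{t_j\ell^d}$ if $\delta$ is small and $\ell$ is large.

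A proportion at least $1-dk/n-o(1)$ of the translates of $\Lambda_k$ lie inside one of the $N$ blocks. By invariance of $\psi_j$, the average over these translates is within $\delta$ of $(\psi_j)_{\Lambda_k}$. The total error is at most $\delta+2dk/n+o(1)$.
\end{proof}

The two sides are matched by a theorem of V.~Strassen \cite{st}. \emph{Let $\nu,\nu'$ be probability measures on a compact interval, with $\int(x-t)_+\,d\nu\le\int(x-t)_+\,d\nu'$ for all real $t$. Then there are random variables $\sigma,\sigma'$, with laws $\nu,\nu'$, such that $\E(\sigma'\,|\,\sigma)\ge\sigma$.}

\begin{prop}\label{rotate}
Assume that $\Phi_t(\omega')\ge\Phi_t(\omega)$ for all $t\in[0,\log D]$. Let $k\ge1$ and $\varepsilon\in(0,1)$. For all large $\ell$, there is a unitary $V\in\A_{\Lambda_\ell}$ such that
$$\big\|(V\omega_{\Lambda_\ell}V^*)^{(k)}-\omega'_{\Lambda_k}\big\|\le4\varepsilon .$$
\end{prop}

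\begin{proof}
Let $\tr$ be the tracial state. Choose $t^*\in(0,\log D)$, not an atom of $\nu_\omega$, and so close to $\log D$ that every state on $\A_{\Lambda_k}$ with entropy at least $k^d(2t^*-\log D)$ is within $\varepsilon$ of the trace. Then choose $0=t_0<t_1<\dots<t_J=t^*$, with gaps smaller than $\varepsilon(\log D-t^*)$, such that no $t_j$ with $j\ge1$ is an atom of $\nu_\omega$. Put
$$I_1=[0,t_1],\qquad I_j=(t_{j-1},t_j]\quad(2\le j\le J),\qquad I_{J+1}=(t^*,\infty),$$
and $\lambda_j=\nu_\omega(I_j)$.

\medskip
\emph{Decomposition of $\omega'$.} Our assumption extends to all real $t$, so Strassen's theorem applies to $\nu_\omega$ and $\nu_{\omega'}$. Disintegrating $m_{\omega'}$ over $s$, we may write $\sigma'=s(\varphi')$, where $\varphi'$ is a random ergodic state with law $m_{\omega'}$. When $\lambda_j>0$, let $\omega'_j=\E(\varphi'\,|\,\sigma\in I_j)$. Otherwise let $\omega'_j=\tr$. Then
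$$\omega'=\sum_j\lambda_j\,\omega'_j,\qquad s(\omega'_j)\ge t_{j-1}.$$
For $j\le J$, the state $\psi_j=(1-\varepsilon)\omega'_j+\varepsilon\,\tr$ satisfies
$$s(\psi_j)\ge t_{j-1}+\varepsilon(\log D-t_{j-1})>t_j .$$
Let $B_1,\dots,B_J$ be the families given by Lemma \ref{vectors} for these states.

\medskip
\emph{Decomposition of $\omega$.} Group the eigenvalues $\lambda>0$ of $\omega_{\Lambda_\ell}$ according to the interval $I_j$ that contains $-\ell^{-d}\log\lambda$. This gives $\omega_{\Lambda_\ell}=\sum_j\lambda_{j,\ell}\,\rho_j$, where the $\rho_j$ are density matrices with orthogonal supports. By Lemma \ref{spectrum}, $\lambda_{j,\ell}\to\lambda_j$. Terms with $\lambda_j=0$ therefore contribute $o(1)$.

For $j\le J$, the rank of $\rho_j$ is at most $e^{t_j\ell^d}$. So there is a unitary $V$ which, for all $j\le J$, sends an eigenbasis of the support of $\rho_j$ into $B_j$. The $k$-average of $V\rho_jV^*$ is then within $\varepsilon$ of $(\psi_j)_{\Lambda_k}$, hence within $3\varepsilon$ of $(\omega'_j)_{\Lambda_k}$.

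Suppose finally that $\lambda_{J+1}>0$. The eigenvalues of $\rho_{J+1}$ are at most $e^{-t^*\ell^d}/\lambda_{J+1,\ell}$, so $V\rho_{J+1}V^*$ has entropy at least $t^*\ell^d-O(1)$. By Lemma \ref{sub} and the choice of $t^*$, its $k$-average is within $\varepsilon$ of the trace for large $\ell$. The same is true of $(\omega'_{J+1})_{\Lambda_k}$, whose entropy is at least $k^dt^*$. Summing over $j$, the error is at most $3\varepsilon+o(1)$.
\end{proof}

{\flushleft\em Proof of Theorem \ref{main} :} The condition is necessary by Proposition \ref{necessary}. Assume that it holds, and fix $k$ and $\varepsilon$. Take $\ell\ge dk/\varepsilon$ large, and $V$ as in Proposition \ref{rotate}. Proposition \ref{glue}, with $\eta=\varepsilon$, gives $\alpha\in\G$ such that $\|(\omega\circ\alpha)_{\Lambda_k}-\omega'_{\Lambda_k}\|\le8\varepsilon$. So $\omega'$ is accessible from $\omega$.

If $\omega$ is ergodic, then $\Phi_t(\omega)=(s(\omega)-t)_+$. By Jensen's inequality, we always have $\Phi_t(\omega')\ge(s(\omega')-t)_+$, with equality at $t=0$. This proves the last assertion. \hfill$\square$

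\medskip

{\bf Remark :} Mean entropy alone does not decide accessibility. Let $\omega_0$ be an invariant pure product state and $\omega=\frac12(\omega_0+\tr)$. Then $\Phi_t(\omega)=\frac12(\log D-t)$. The trace is the only invariant state with entropy $\log D$. Letting $t$ tend to $\log D$, we find that the states accessible from $\omega$ are exactly the $\frac12(\psi+\tr)$, $\psi\in\St$. In particular, the trace is the only ergodic state among them.

\section{Gapped states and other consequences}

{\flushleft\em Proof of Theorem \ref{gapped} :} Let $u\in\mathbb C^D$ be a unit vector with no zero coordinate, and let $\omega_0$ be the product of the states $u$. It is ergodic, charges every pattern, and has zero entropy. So, in the proof of Theorem \ref{main}, we can take $\beta=\mathrm{id}$. Every invariant state is therefore a limit of states $\omega_0\circ\alpha$, where $\alpha=\alpha^h_1$ and the translates of $h$ commute.

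Such an automorphism, and its inverse, enlarge supports by a bounded distance. Hence $\omega_0\circ\alpha$ is pure and has no correlations beyond a finite distance. Let $\pi_x$ be the projection onto $u^\perp$ at the site $x$. The Hamiltonian $\sum_x\pi_x$ has $\omega_0$ as its unique ground state, with gap $1$. The projections $\alpha^{-1}(\pi_x)$ are local, commute, and are translates of each other. Their sum generates the conjugate dynamics, so it has $\omega_0\circ\alpha$ as its unique ground state, with gap $1$. \hfill$\square$

\medskip

Theorem \ref{main} has several other consequences.

\medskip

$\bullet$ \emph{Phases of matter.}

\smallskip

An orbit is dense in $\St$ if and only if its entropy is zero. This applies, for instance, to the ground state of the toric code. Thus no local expectation values, known to finite accuracy, can exclude that an invariant state lies in the orbit of the toric code, or in that of a product state.

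\medskip

$\bullet$ \emph{Generic states.}

\begin{corol}
Let $\sigma\in[0,\log D]$, and let $\St_\sigma$ be the compact set of invariant states with $s\ge\sigma$. The ergodic states with entropy exactly $\sigma$ form a dense $G_\delta$ subset of $\St_\sigma$, and each of them has a dense orbit in $\St_\sigma$.
\end{corol}

\begin{proof}
The orbits are dense by Theorem \ref{main}, and there is a product state with entropy $\sigma$. Extreme points of a metrizable compact convex set form a $G_\delta$ set. The set $\{s\le\sigma\}$ is the intersection of the open sets $\{s<\sigma+1/n\}$.
\end{proof}

$\bullet$ \emph{Extraction of work.}

\smallskip

Let $a$ be a local self-adjoint element, seen as an energy per site, and set $e(\sigma)=\min\{\psi(a)\ |\ \psi\in\St_\sigma\}$. Entropic bounds on the work extracted by local control are studied in \cite{hu1,hu2}. For translation invariant control, we obtain the exact value.

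\begin{corol}
For every $\omega\in\St$, we have $\displaystyle\ \inf_{\alpha\in\G}\omega(\alpha(a))=\int e\,d\nu_\omega$.
\end{corol}

\begin{proof}
Each ergodic component satisfies $\varphi(\alpha(a))\ge e(s(\varphi))$, which gives one inequality. The function $e$ is convex and lower semicontinuous on $[0,\log D]$, hence continuous. Cut this interval into small intervals $I_j$ with right endpoints $t_j$, and choose $\psi_j\in\St_{t_j}$ with $\psi_j(a)=e(t_j)$. The state $\omega'=\sum_j\nu_\omega(I_j)\,\psi_j$ satisfies
$$\Phi_t(\omega')\ge\sum_j\nu_\omega(I_j)\,(t_j-t)_+\ge\Phi_t(\omega).$$
So it is accessible from $\omega$, and $\omega'(a)$ is as close as we wish to $\int e\,d\nu_\omega$.
\end{proof}

\section{Appendix : the spectrum of a non ergodic state}

We prove Lemma \ref{spectrum}. It follows from the ergodic case, which we use in the following form.

\begin{theo}[Bjelakovi\'c, Kr\"uger, Siegmund-Schultze, Szko\l a \cite{bkss}]
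Let $\varphi$ be an ergodic state and $\delta\in(0,1)$. Let $R_\ell$ be the least rank of a projection $\Pi\in\A_{\Lambda_\ell}$ with $\varphi(\Pi)\ge\delta$. Then $\ell^{-d}\log R_\ell$ converges to $s(\varphi)$.
\end{theo}

{\flushleft\em Proof of Lemma \ref{spectrum} :} Let $G_\ell$ and $G$ be the distribution functions of $\nu_{\omega,\ell}$ and $\nu_\omega$. We have $G_\ell(t)=\omega(\Pi_\ell(t))$, where $\Pi_\ell(t)$ is the spectral projection of $\omega_{\Lambda_\ell}$ for the eigenvalues at least $e^{-t\ell^d}$. The rank of $\Pi_\ell(t)$ is at most $e^{t\ell^d}$. By the theorem, $\varphi(\Pi_\ell(t))\to0$ for every ergodic $\varphi$ with $s(\varphi)>t$. Integrating against $m_\omega$, we get $\limsup_\ell G_\ell(t)\le G(t)$.

The functions $(G_\ell-G)_+$ thus tend to zero pointwise. They are bounded by $1$ and vanish beyond $\log D$, so they tend to zero in $L^1(0,\infty)$. On the other hand,
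$$\int_0^\infty(1-G_\ell)\,dt=\ell^{-d}S(\omega_{\Lambda_\ell})\ \longrightarrow\ s(\omega)=\int_0^\infty(1-G)\,dt .$$
Hence $G_\ell-G$ tends to zero in $L^1(0,\infty)$. As $G_\ell$ and $G$ are nondecreasing, $G_\ell(t)\to G(t)$ at every continuity point of $G$. \hfill$\square$

\end{document}
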